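# Tensor products of Fell bundles via Krein's two-norm lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Abadie's theorem comparing the cross-sectional algebras of a tensor product of Fell bundles with the tensor products of their cross-sectional algebras. It covers all locally compact groups and all C\*-norms. The main tool is Krein's iterated Cauchy–Schwarz inequality, which reduces the operator estimates to elementary tensors. It shows that $C^*(\mathcal A\otimes_{\max}\mathcal B)$ and $C^*(\mathcal A)\otimes_{\max}C^*(\mathcal B)$ are both the completion of $C_c(\mathcal A)\odot C_c(\mathcal B)$ in the largest C\*-seminorm $p$ with $p(f\otimes g)\le\|f\|_1\|g\|_1$.

## 1. The theorem

Let $\mathcal A=(A_s)_{s\in G}$ and $\mathcal B=(B_t)_{t\in H}$ be Fell bundles over locally compact groups. Nothing is assumed separable, saturated or unital. The symbol $\odot$ denotes the algebraic tensor product, and "completion" means Hausdorff completion.

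The compactly supported continuous sections form a \*-algebra $C_c(\mathcal A)$, with
$$(f*f')(u)=\int f(s)f'(s^{-1}u)\,ds,\qquad f^*(s)=\Delta(s)^{-1}f(s^{-1})^*.$$
Its completion in the largest C\*-seminorm dominated by $\|\cdot\|_1$ is $C^*(\mathcal A)$. Its completion for $\langle f,f'\rangle=\int f(s)^*f'(s)\,ds$ is the Hilbert $A_e$-module $L^2(\mathcal A)$. Left convolution gives the regular representation $\Lambda\colon C^*(\mathcal A)\to\mathcal L(L^2(\mathcal A))$, whose image is $C_r^*(\mathcal A)$.

The bundle $\mathcal A\odot\mathcal B$ over $G\times H$ has fibres $A_s\odot B_t$ and factorwise operations. A *C\*-norm* $\alpha$ on it is a norm on each fibre such that $\alpha(xy)\le\alpha(x)\alpha(y)$ and $\alpha(x^*x)=\alpha(x)^2$. These imply $\alpha(x^*)=\alpha(x)$. We also write $\alpha$ for the restriction to $A_e\odot B_e$.

Everything takes place on the \*-algebra
$$\Gamma=C_c(\mathcal A)\odot C_c(\mathcal B).$$
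Its elements define sections of $\mathcal A\odot\mathcal B$ by $(f\otimes g)(s,t)=f(s)\otimes g(t)$.

**Theorem (Abadie).**

**(a)** There are a least and a greatest C\*-norm on $\mathcal A\odot\mathcal B$, denoted $\min$ and $\max$. On $A_e\odot B_e$ they are the usual minimal and maximal norms.

Now let $\alpha$ be any C\*-norm on $\mathcal A\odot\mathcal B$.

**(b)** The fibrewise completion $\mathcal A\otimes_\alpha\mathcal B$ has a unique topology making it a Fell bundle in which the sections from $\Gamma$ are continuous.

**(c)** The action of $C_r^*(\mathcal A)\odot C_r^*(\mathcal B)$ on $L^2(\mathcal A)\otimes_\alpha L^2(\mathcal B)$, constructed in Lemma 2, defines a C\*-norm $\bar\alpha$, and $\overline{\min}=\min$. The identity of $\Gamma$ induces an isomorphism
$$j_r\colon C_r^*(\mathcal A)\otimes_{\bar\alpha}C_r^*(\mathcal B)\to C_r^*(\mathcal A\otimes_\alpha\mathcal B).$$

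**(d)** The identity of $\Gamma$ induces an isomorphism
$$j\colon C^*(\mathcal A)\otimes_{\max}C^*(\mathcal B)\to C^*(\mathcal A\otimes_{\max}\mathcal B).$$

**(e)** The identity of $\Gamma$ induces a commutative diagram of surjective \*-homomorphisms
$$\begin{array}{ccccc}
C^*(\mathcal A\otimes_{\max}\mathcal B)&\xrightarrow{\ \sigma\ }&C^*(\mathcal A\otimes_\alpha\mathcal B)&\xrightarrow{\ \Lambda\ }&C_r^*(\mathcal A\otimes_\alpha\mathcal B)\\[3pt]
j\,\big\uparrow\,\cong&&&&\cong\,\big\uparrow\,j_r\\[3pt]
C^*(\mathcal A)\otimes_{\max}C^*(\mathcal B)&\xrightarrow{\Lambda\otimes\Lambda}&C_r^*(\mathcal A)\otimes_{\max}C_r^*(\mathcal B)&\longrightarrow&C_r^*(\mathcal A)\otimes_{\bar\alpha}C_r^*(\mathcal B).
\end{array}$$

Part (e) is the main theorem of [1], Theorem 4.7. Parts (a)–(d) are the constructions and isomorphisms on which it rests. We prove all five parts and use no result of [1].

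### Earlier proofs

The only proof I know in this generality is Abadie's. It has two substantial ingredients.

- For (a), it uses Zettl's theory of C\*-ternary rings and the correspondence between their tensor norms and those of their coefficient algebras [2]. It also needs a norm-extension criterion and a lemma on maximal tensor products of ideals [1, 2.7, 2.19, 3.3, 3.4].
- For (d), it embeds the multiplier bundles of the factors in that of the product and proves strict continuity on cylinders. It then classifies the continuous representations of the product [1, 3.17, 3.18, 4.2]. This uses Fell and Doran's theorems on extending representations to multipliers and on disintegrating representations [8, VIII.15.3, VIII.13.2].

When one factor is a C\*-algebra, there are treatments for discrete groups [3, 6], étale groupoids [10], inverse semigroups [5] and locally compact groups [9]. The last, by W. He, replaces ternary rings with induced representations. For (d) it still uses bundle multipliers and both Fell–Doran theorems.

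### What is new

The contribution is the proof, chiefly Proposition 3. That proposition obtains both inequalities in (d) from one condition on elementary tensors, and neither its statement nor its proof involves the topology of the product bundle. The lemma behind it also gives (a) and the norm $\bar\alpha$.

As a result, both ingredients listed above disappear. The proof uses no ternary rings, multiplier bundles, strict topology, disintegration theorem, approximate units or factorization theorem.

Several ideas are borrowed:

- Lemma 1 is the argument of Krein [11] and Lax [14].
- The Gram-matrix argument in Lemma 2 is in Lance [12].
- The proof of (a) is a two-bundle version of He's idea of inducing from the unit fibre of the discretized bundle.
- The topology in (b) and the identification of $L^2$-modules in (c) are Abadie's.
- The implication (i)⇒(ii) in Proposition 3 has classical antecedents for Banach \*-algebras; see Laursen [13].

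## 2. Standard facts

**(T)** For C\*-algebras $A,B$, every C\*-norm on $A\odot B$ lies between $\min$ and $\max$, and gives $a\otimes b$ the norm $\|a\|\|b\|$. Every \*-homomorphism from $A\odot B$ to a C\*-algebra is $\max$-contractive. The norm $\min$ can be computed in the tensor product of any two faithful representations, so it passes to subalgebras. See [4, Ch. 3].

In particular, for any C\*-norm $\alpha$ on $\mathcal A\odot\mathcal B$,
$$\alpha(a\otimes b)=\alpha(a^*a\otimes b^*b)^{1/2}=\|a\|\|b\|.\tag{1}$$

**(H)** Hilbert modules satisfy the Cauchy–Schwarz inequality, and their Gram matrices are positive. If $X$ is a Hilbert $D$-module and $D$ acts on a Hilbert space $\mathcal H$, then $P\mapsto P\otimes1$ represents $\mathcal L(X)$ on $X\otimes_D\mathcal H$. This representation is faithful if $D$ acts faithfully. See [12, Chs. 1, 4].

We use three facts about Banach bundles over locally compact spaces.

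**(B1)** Every element of the bundle lies on a compactly supported continuous section [8, II.13.19].

**(B2)** Suppose that a vector space of sections of a family of Banach spaces has dense values in each fibre, and that each of its sections has a continuous norm function. Then exactly one Banach bundle topology makes these sections continuous [8, II.13.18].

**(B3)** A map $\Phi$ into a Banach bundle is continuous at $y_0$ if, for each $\varepsilon>0$, there is a continuous map $\Psi$ with the same base points such that $\|\Phi-\Psi\|<\varepsilon$ near $y_0$ [8, II.13.12].

Finally, for $a\in A_s$ and $f\in C_c(\mathcal A)$, put $(a\cdot f)(u)=af(s^{-1}u)$. Left invariance of Haar measure gives
$$a\cdot(a'\cdot f)=(aa')\cdot f,\qquad \|a\cdot f\|_1\le\|a\|\|f\|_1,\qquad (a\cdot f)^**f'=f^**(a^*\cdot f').\tag{2}$$
The definition of convolution reads
$$f*f'=\int_G f(s)\cdot f'\,ds\quad\text{in }L^1(\mathcal A).\tag{3}$$
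Indeed, the sections $f(s)\cdot f'$ are supported in one compact set, and by compactness they vary continuously in the supremum norm. So the integral exists in that norm and can be evaluated pointwise.

## 3. Two lemmas

**Lemma 1 (Krein).** Let $V$ be a vector space mapped linearly onto a dense subspace of a Hilbert module $X$, with the induced form and seminorm. Let $T,T'\colon V\to V$ be linear maps with $\langle Tv,w\rangle=\langle v,T'w\rangle$, and let $c\ge0$. Suppose that $V$ is spanned by vectors $v$ for which there is a constant $K_v$ with
$$\|(T'T)^nv\|\le K_v\,c^{2n}\qquad(n\ge1).$$
Then $T$ induces an operator in $\mathcal L(X)$ of norm at most $c$, whose adjoint is induced by $T'$.

*Proof.* The growth condition passes to linear combinations, so it holds for every $v$. Put $R=T'T$ and let $\|v\|\le1$. Cauchy–Schwarz gives $\|Tv\|^2\le\|Rv\|$ and $\|R^nv\|^2=\|\langle v,R^{2n}v\rangle\|\le\|R^{2n}v\|$. Hence
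$$\|Tv\|^2\le\|R^{2^k}v\|^{2^{-k}}\le K_v^{2^{-k}}c^2\qquad(k\ge0),$$
and so $\|T\|\le c$. Also $\|T'w\|^2=\|\langle TT'w,w\rangle\|\le c\|T'w\|\|w\|$. Thus both maps extend to $X$, where they are mutually adjoint. ∎

**Lemma 2.** Let $E,F$ be Hilbert modules over C\*-algebras $A,B$, and let $\gamma$ be a C\*-norm on $A\odot B$. The form
$$\langle\xi\otimes\eta,\xi'\otimes\eta'\rangle=\langle\xi,\xi'\rangle\otimes\langle\eta,\eta'\rangle\in A\otimes_\gamma B$$
is positive, so $E\odot F$ completes to a Hilbert module $E\otimes_\gamma F$. The natural action of $\mathcal L(E)\odot\mathcal L(F)$ on this module defines a C\*-norm $\bar\gamma$, and $\overline{\min}=\min$.

*Proof.* Let $z=\sum_i\xi_i\otimes\eta_i$. Factor the Gram matrices as $\langle\xi_i,\xi_j\rangle=\sum_k a_{ki}^*a_{kj}$ and $\langle\eta_i,\eta_j\rangle=\sum_l b_{li}^*b_{lj}$. Then
$$\langle z,z\rangle=\sum_{k,l}y_{kl}^*y_{kl}\ge0,\qquad y_{kl}=\sum_i a_{ki}\otimes b_{li}.$$
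Since $\|\xi\otimes\eta\|=\|\xi\|\|\eta\|$, Lemma 1 applies to $P\otimes Q$, with $c=\|P\|\|Q\|$ and the elementary tensors as spanning set. This defines the action, and hence a C\*-seminorm $\bar\gamma$.

Represent $A,B$ faithfully on $\mathcal H,\mathcal K$. By (T), $A\otimes_\gamma B$ acts on $\mathcal H\otimes\mathcal K$, faithfully if $\gamma=\min$. Rearranging factors preserves inner products, so it gives a unitary
$$(E\otimes_\gamma F)\otimes_{A\otimes_\gamma B}(\mathcal H\otimes\mathcal K)\cong(E\otimes_A\mathcal H)\otimes(F\otimes_B\mathcal K)$$
intertwining the actions of $\mathcal L(E)\odot\mathcal L(F)$. By (H), the operator norm on the right is $\min$. On the left it is at most $\bar\gamma$, with equality if $\gamma=\min$. Thus $\bar\gamma\ge\min$, so $\bar\gamma$ is a norm, and $\overline{\min}=\min$. ∎

## 4. The bundles

### Proof of (a)

Form the Hilbert module direct sums $E=\bigoplus_sA_s$ and $F=\bigoplus_tB_t$. By Lemma 1, with the fibres as spanning set, left multiplication by $a\in\mathcal A$ is an operator on $E$ whose adjoint is multiplication by $a^*$. It sends $a^*$ to $aa^*$, so it is nonzero if $a\ne0$. The same holds for $\mathcal B$.

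Hence each $A_s\odot B_t$ embeds in $\mathcal L(E)\odot\mathcal L(F)$, compatibly with products and adjoints. The C\*-norms $\min$ and $\overline{\max}$ of that algebra therefore restrict to C\*-norms on $\mathcal A\odot\mathcal B$.

On $A_e\odot B_e$, the first is $\min$ by (T). For the second, $d\in A_e\odot B_e$ sends the vector $d^*\in E\otimes_{\max}F$, of norm $\|d\|_{\max}$, to $dd^*$, of norm $\|d\|_{\max}^2$. So the second is at least $\max$ on $A_e\odot B_e$, and hence equal to it.

Since $\alpha(x)^2=\alpha(x^*x)$, fact (T) shows that every C\*-norm on $\mathcal A\odot\mathcal B$ lies between these two. ∎

### Proof of (b)

The operations extend to the fibrewise completion $\mathcal C$, and $x^*x\ge0$ by Lemma 2 applied to $A_s$ and $B_t$. For $z=\sum_i f_i\otimes g_i\in\Gamma$, the function
$$\alpha(z(s,t))^2=\alpha\Big(\sum_{i,j}f_i(s)^*f_j(s)\otimes g_i(t)^*g_j(t)\Big)$$
is continuous by (1). The values of $\Gamma$ fill each $A_s\odot B_t$ by (B1). So (B2) gives a unique Banach bundle topology on $\mathcal C$.

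For $a\in A_s$ and $b\in B_t$,
$$\|a\otimes b-f(s)\otimes g(t)\|\le\|a-f(s)\|\|b\|+\|f(s)\|\|b-g(t)\|.$$
Choosing $f,g$ through given points $a_0,b_0$, we see from (B3) that $(a,b)\mapsto a\otimes b$ is continuous. Hence $(r,r')\mapsto z(r)w(r')$ and $r\mapsto z(r)^*$ are continuous for $z,w\in\Gamma$. For $x\in C_r$ and $y\in C_{r'}$,
$$\|xy-z(r)w(r')\|\le\|x-z(r)\|\|y\|+\|z(r)\|\|y-w(r')\|,\qquad\|x^*-z(r)^*\|=\|x-z(r)\|.$$
The right sides are continuous in $(x,y)$, and a choice of $z,w$ makes them arbitrarily small at any given point. By (B3), multiplication and involution are continuous. ∎

### Density of $\Gamma$

Let $h\in C_c(\mathcal C)$ and $\varepsilon>0$. Finitely many open sets $\{r:\|h(r)-z_k(r)\|<\varepsilon\}$, with $z_k\in\Gamma$, cover $\operatorname{supp}h$. A partition of unity gives $\theta_k\in C_c(G\times H)$ with $\|h-\sum\theta_kz_k\|_\infty\le\varepsilon$.

Now $\Gamma$ is a module over $C_c(G)\odot C_c(H)$, which is uniformly dense in $C_0(G\times H)$. So $h$ is a uniform limit of sections from $\Gamma$. Multiplying them by a fixed element of $C_c(G)\odot C_c(H)$ equal to $1$ on $\operatorname{supp}h$ keeps their supports in one compact set. Thus $\Gamma$ has dense image in $L^1(\mathcal C)$ and in $L^2(\mathcal C)$.

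By Fubini's theorem and $\Delta(s,t)=\Delta(s)\Delta(t)$, the map $\Gamma\to C_c(\mathcal C)$ is a \*-homomorphism. Put $\|z\|_{1,\alpha}=\int\alpha(z(r))\,dr$. By density, every C\*-seminorm on $\Gamma$ dominated by $\|\cdot\|_{1,\alpha}$ extends continuously to $L^1(\mathcal C)$. Therefore
$$C^*(\mathcal A\otimes_\alpha\mathcal B)\text{ is the completion of }\Gamma\text{ in the largest C*-seminorm}\le\|\cdot\|_{1,\alpha}.\tag{4}$$

## 5. The algebras

### Proof of (c)

The claims about $\bar\alpha$ follow from Lemma 2 and (T). The space $\Gamma$ is dense in both $L^2(\mathcal A)\otimes_\alpha L^2(\mathcal B)$ and $L^2(\mathcal A\otimes_\alpha\mathcal B)$. The two inner products agree on it by Fubini's theorem, so we may identify these modules.

Then $\Lambda(f)\otimes\Lambda(g)=\Lambda(f\otimes g)$, because both operators act on $\Gamma$ as left multiplication by $f\otimes g$. Each of the two algebras in (c) is the closed span of these operators. ∎

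### Proof of (d)

Let $\mu$ be the C\*-seminorm on $\Gamma$ induced from $C^*(\mathcal A)\otimes_{\max}C^*(\mathcal B)$.

**Proposition 3.** For a C\*-seminorm $p$ on $\Gamma$, the following are equivalent:

- **(i)** $p(f\otimes g)\le\|f\|_1\|g\|_1$ for all $f\in C_c(\mathcal A)$ and $g\in C_c(\mathcal B)$;
- **(ii)** $p\le\mu$;
- **(iii)** $p\le\|\cdot\|_{1,\max}$.

*Proof.* Each of (ii) and (iii) implies (i), by (T) and (1) respectively.

Assume (i). Let $D$ be the completion of $(\Gamma,p)$, viewed as a Hilbert module over itself with $\langle z,w\rangle=z^*w$. Define operators on $\Gamma$ by
$$L_f(f'\otimes g')=(f*f')\otimes g',\qquad M_g(f'\otimes g')=f'\otimes(g*g'),$$
$$T_{a\otimes b}(f'\otimes g')=(a\cdot f')\otimes(b\cdot g').$$
Their formal adjoints are $L_{f^*}$, $M_{g^*}$ and, by (2), $T_{a^*\otimes b^*}$. Condition (i) gives the growth hypothesis of Lemma 1 on elementary tensors, with $c=\|f\|_1$, $\|g\|_1$ and $\|a\|\|b\|$ respectively. For example,
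$$p\big(((a^*a)^n\cdot f')\otimes((b^*b)^n\cdot g')\big)\le(\|a\|\|b\|)^{2n}\|f'\|_1\|g'\|_1.$$
So all three operators lie in $\mathcal L(D)$, with these norm bounds.

*Proof of (ii).* The maps $L$ and $M$ are $L^1$-contractive \*-homomorphisms with commuting ranges. They extend to $C^*(\mathcal A)$ and $C^*(\mathcal B)$, and their product is $\max$-contractive by (T). The product sends $z\in\Gamma$ to left multiplication by $z$, which has norm $p(z)$. Thus $p(z)\le\mu(z)$.

*Proof of (iii).* Extend $T$ linearly to each $A_s\odot B_t$. Then $T_xT_y=T_{xy}$ and $T_x^*=T_{x^*}$. In particular, $T$ is a \*-homomorphism on $A_e\odot B_e$. By (T) and part (a),
$$\|T_x\|^2=\|T_{x^*x}\|\le\|x^*x\|_{\max}=\|x\|_{\max}^2.\tag{5}$$
By (i), $\otimes$ extends to a bounded bilinear map $L^1(\mathcal A)\times L^1(\mathcal B)\to D$. Applying it to (3) and its analogue for $\mathcal B$ gives
$$zw=\int_{G\times H}T_{z(r)}w\,dr\quad\text{in }D,$$
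first for elementary tensors and then, by linearity, for all $z,w\in\Gamma$. With (5), this yields $p(zw)\le\|z\|_{1,\max}\,p(w)$. Taking $w=z^*$ proves (iii). ∎

By the proposition, the largest C\*-seminorm dominated by $\|\cdot\|_{1,\max}$ is $\mu$. Since $\Gamma$ has dense image in $C^*(\mathcal A)\otimes_{\max}C^*(\mathcal B)$, statement (4) proves (d). ∎

### Proof of (e)

The map $\sigma$ exists by (4), since $\|\cdot\|_{1,\alpha}\le\|\cdot\|_{1,\max}$. The two lower arrows exist by (T). Each of the six algebras contains a dense image of $\Gamma$, and each arrow is induced by the identity of $\Gamma$. Hence the arrows are unique and surjective, and the diagram commutes. ∎

This completes the proof of the theorem.

## 6. Supplement: nuclearity and exactness

Proposition 3 also shortens the two principal applications in [1]. In particular, it removes the need to prove that the functor $L^1$ is exact on Fell bundles [1, 4.17].

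For $\varphi,\psi\in C_c(G,A_e)$, put $\|\varphi\|^2=\|\int\varphi^*\varphi\|$ and
$$\Phi_{\varphi,\psi}(f)(u)=\int\varphi(s)^*f(u)\psi(u^{-1}s)\,ds.$$
The bundle $\mathcal A$ has the *$L^1$-approximation property* if there are nets with $\|\varphi_i\|\|\psi_i\|\le K<\infty$ and $\Phi_{\varphi_i,\psi_i}(f)\to f$ in $L^1$ for every $f\in C_c(\mathcal A)$. Multiplier-valued nets, as allowed in [1], reduce to this case on multiplying by an approximate unit.

In this section only, we use the inequality of Exel and Ng [7, Lemma 3.1 and the sentence following it], valid for every Fell bundle:
$$\|\Phi_{\varphi,\psi}(f)\|_{C^*}\le\|\varphi\|\|\psi\|\|\Lambda(f)\|.\tag{6}$$

**Corollary** ([1, 4.13, 4.18]). Suppose that $\mathcal A$ has the $L^1$-approximation property. If $A_e$ is nuclear, so is $C^*(\mathcal A)$. If $A_e$ is exact, so is $C^*(\mathcal A)$.

*Proof.* Regard a C\*-algebra $B$, with approximate unit $(u_k)$, as a bundle over the trivial group. In $L^1(\mathcal A\otimes_{\min}B)$,
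$$\Phi_{\varphi_i\otimes u_k,\psi_i\otimes u_k}(f\otimes b)=\Phi_{\varphi_i,\psi_i}(f)\otimes u_kbu_k\longrightarrow f\otimes b.$$
So (6) gives $\|z\|_{C^*}\le K\|\Lambda(z)\|$ on $\Gamma$, and the regular representation of $\mathcal A\otimes_{\min}B$ is faithful. This includes the case $B=\mathbb C$. By (c), therefore, $C^*(\mathcal A\otimes_{\min}B)=C^*(\mathcal A)\otimes_{\min}B$.

Repeating the proof of (iii) with $\min$ in (5), and using (4), now gives:

> (∗) If $p$ satisfies (i) and $\|T_d\|\le\|d\|_{\min}$ for all $d\in A_e\odot B$, then $p$ is dominated by the norm of $C^*(\mathcal A)\otimes_{\min}B$.

If $A_e$ is nuclear, then (∗) applies to $p=\mu$ by (5). So $C^*(\mathcal A)$ is nuclear.

Now suppose that $A_e$ is exact. For a closed ideal $I$ of $B$, put
$$D=(C^*(\mathcal A)\otimes_{\min}B)\big/(C^*(\mathcal A)\otimes_{\min}I).$$
The seminorm induced on $\Gamma$ by $D$ is dominated by $\|\cdot\|_{1,\min}$. Moreover, $\|T_dz\|_{1,\min}\le\|d\|_{\min}\|z\|_{1,\min}$ for $d\in A_e\odot B$. By Lemma 1, $T$ extends to a \*-homomorphism $A_e\otimes_{\min}B\to\mathcal L(D)$. It vanishes on $A_e\otimes_{\min}I$, so by exactness it factors through $A_e\otimes_{\min}(B/I)$.

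Thus (∗), with $B/I$ in place of $B$, applies to the seminorm that $D$ induces on $C_c(\mathcal A)\odot(B/I)$. The canonical surjection $D\to C^*(\mathcal A)\otimes_{\min}(B/I)$ is therefore isometric, so $C^*(\mathcal A)$ is exact. ∎
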